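\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}

\title[Kernels of Pseudo-differential Operators on Fractals]{Kernels of
Pseudo-differential Operators on Fractals via Chebyshev Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ionescu, Rogers and Strichartz showed that, under a sub-Gaussian heat kernel
bound, an operator $p(-\Delta)$ of order zero has a kernel that is smooth away
from the diagonal, and they estimated all of its Laplacians. We give a short,
self-contained proof that uses the heat kernel at real times only. Each dyadic
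piece of the operator is expanded in Chebyshev polynomials of the heat operator.
We need only that the $n$th polynomial is bounded by $1$ on $[-1,1]$ and that the
absolute values of its coefficients sum to at most $3^n$. No complex analysis and
no doubling condition are used. The same argument treats product spaces and
symbols of type $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the kernel theorem on which Ionescu,
Rogers and Strichartz base their theory of pseudo-differential operators on
fractals \cite[Theorem 3.6]{IRS}. The setting is a metric measure space
$(X,R,\mu)$ with a Laplacian whose heat kernel obeys a sub-Gaussian bound of
dimension $d$. The theorem says that if $p$ is a symbol of order zero, then the
kernel of $p(-\Delta)$ is smooth for $x\ne y$ and is $O(R(x,y)^{-d})$, and that
each application of the Laplacian costs a factor $R(x,y)^{-(d+1)}$.

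The proof in \cite{IRS} writes each dyadic piece of $p(-\Delta)$ as a Fourier
integral of heat operators at complex times. It extends the heat kernel bound to
the right half-plane by a Phragm\'en--Lindel\"of lemma of Davies
\cite[Lemma 9]{Dav}, and then estimates the resulting series of integrals. Complex
times are used in a similar way in \cite{DOS,CKP,LYY}. The shortest treatment of a
dyadic piece in the sub-Gaussian case that we know of,
\cite[Lemmas 2.3 and 2.4]{LYY}, starts by quoting the complex-time bound. A second
method uses the finite propagation speed of the wave equation \cite{CGT,KP}. That
property is equivalent to a Gaussian estimate in $L^2$ (see \cite{CS}), so it is
not available here. There are also real-time methods, designed for kernels with
only polynomial decay \cite{Heb,COSY,Merz}. These go through weighted norm
estimates for operators and rely on the volume growth of the space.

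Our proof needs none of these tools. Let $T_n$ be the $n$th Chebyshev polynomial.
The kernel of $e^{t\Delta}T_n(e^{t\Delta})$ is bounded uniformly in $n$, by the
Cauchy--Schwarz inequality. It is also a linear combination of the heat kernels at
times $t,2t,\dots,(n+1)t$, with coefficients of total size at most $3^n$. We use
the first fact when $n$ is large. When $n$ is small we use the second, because the
sub-Gaussian factor then outweighs $3^n$. The rest is the decay of the Fourier
coefficients of a smooth function and a geometric series.

The ingredients are old. We keep the dyadic decomposition used in \cite{IRS}.
Viewing a multiplier as a function of the bounded operator $e^{t\Delta}$ and
expanding that function is a familiar device; see \cite{Heb,COSY}. Approximation
by polynomials in $e^{-t\lambda}$ with exponentially bounded coefficients is
Freud's quantitative form of Karamata's Tauberian method; see
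\cite[Chapter VII]{Kor}. Chebyshev polynomials of a Markov operator were used for
off-diagonal bounds by Carne \cite{Car}. Closest to our argument is that of
Remling \cite[Section 3]{Rem}, who obtains kernel decay for discrete Schr\"odinger
operators by polynomial approximation and notes that the Chebyshev expansion can
be used for this. His operators have finite range, so the terms of low degree
vanish. What we add is the observation that for the heat operator these terms,
although not zero, can be estimated one monomial at a time.

Section \ref{sec:background} fixes the hypotheses and recalls the standard formula
for the kernel of a rapidly decaying function of the Laplacian. The theorem is
proved in Section \ref{sec:symbols}. Sections \ref{sec:products} and \ref{sec:rho}
are not needed for that proof. They show that it also gives the kernel theorems of
\cite{IRS} for products and for symbols of type $\rho$.

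\section{Background}\label{sec:background}

Let $(X,R)$ be a metric space with a $\sigma$-finite Borel measure $\mu$, and let
$\Delta$ be a non-positive self-adjoint operator on $L^2(\mu)$. A function is
called \emph{smooth} if it lies in the domain of every power of $\Delta$. We
suppose that $e^{t\Delta}$ has a heat kernel $h_t(x,y)$. As usual, this is a real,
symmetric, measurable integral kernel satisfying
$h_{s+t}(x,y)=\int h_s(x,z)h_t(z,y)\,d\mu(z)$ for all $x,y$. Our only further
hypothesis is
\begin{equation}\label{eq:heat}
|h_t(x,y)|\le c_1t^{-\beta}
\exp\Bigl(-c_2\Bigl(\frac{R(x,y)^{d+1}}{t}\Bigr)^{\gamma}\Bigr),
\qquad 0<t\le\tau,
\end{equation}
where $c_1,c_2,d,\gamma>0$, $\beta=d/(d+1)$ and
$(\diam X)^{d+1}\le\tau\le\infty$. We may assume that $c_2\le1$. The hypothesis in
\cite{IRS} is the case $\tau=\infty$, together with the doubling condition and the
positivity and holomorphy of the heat kernel.

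Write $h_t^x=h_t(x,\cdot)$, so that $\|h^x_{t/2}\|_2^2=h_t(x,x)$. Let $F$ be a
Borel function on $[0,\infty)$ such that $G(\lambda)=e^{t\lambda}F(\lambda)$ is
bounded for some $t>0$. Then
$F(-\Delta)=e^{t\Delta/2}G(-\Delta)e^{t\Delta/2}$ has the integral kernel
\begin{equation}\label{eq:KF}
K_F(x,y)=\bigl\langle G(-\Delta)h^y_{t/2},\,h^x_{t/2}\bigr\rangle .
\end{equation}
By the semigroup identity, $K_F$ does not depend on the choice of $t$, and
$K_F=h_s$ when $F(\lambda)=e^{-s\lambda}$. It is linear in $F$, and it is
symmetric in $x,y$ because the heat kernel is real. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:CS}
|K_F(x,y)|\le c_1t^{-\beta}\sup_{\lambda\ge0}e^{t\lambda}|F(\lambda)|,
\qquad 0<t\le\tau.
\end{equation}
If $F$ has bounded support, the spectral theorem shows that
$K_F(\cdot,y)=e^{t\Delta/2}G(-\Delta)h^y_{t/2}$ is smooth, with Laplacian
$-K_{\lambda F}(\cdot,y)$. By symmetry and iteration, $K_F$ is smooth in both
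variables and
\begin{equation}\label{eq:deriv}
\Delta_x^l\Delta_y^kK_F=(-1)^{l+k}K_{\lambda^{l+k}F}.
\end{equation}
If the heat kernel is continuous, as it is on the fractals considered in
\cite{IRS}, then so is $K_F$, because
$\|h^x_{t/2}-h^{z}_{t/2}\|_2^2=h_t(x,x)-2h_t(x,z)+h_t(z,z)$.

Throughout, $\theta=\gamma/(\gamma+1)$, and a \emph{dyadic} number is an integer
power of $2$. The constants implied by $\lesssim$ may depend on $c_1,c_2,d,\gamma$,
on the symbol and on the number of derivatives involved. They never depend on $x$,
$y$, $t$ or the index $n$.

\section{Symbols of order zero and their kernels}\label{sec:symbols}

\begin{defn}
The class $S^0$ consists of the functions $p\in C^\infty((0,\infty))$ such that
$|\lambda^jp^{(j)}(\lambda)|\le C_j$ for all $j\ge0$ and $\lambda>0$. We put
$p(0)=0$ and define the bounded operator $p(-\Delta)$ by the spectral theorem.
\end{defn}

\begin{defn}\label{def:kernel}
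A function $K(x,y)$, defined for $x\ne y$, is a \emph{kernel} of $p(-\Delta)$ if
\begin{equation}\label{eq:kernel}
\langle p(-\Delta)u,v\rangle=\iint K(x,y)u(y)\overline{v(x)}\,d\mu(y)\,d\mu(x)
\end{equation}
whenever $u,v\in L^1\cap L^2$ and $R$ is bounded away from $0$ on
$\supp v\times\supp u$. It is \emph{smooth off the diagonal} if it is the limit of
smooth functions on $X\times X$ whose derivatives $\Delta_x^l\Delta_y^k$, for all
$l,k\ge0$, converge uniformly on each set $\{R(x,y)\ge\varepsilon\}$,
$\varepsilon>0$. The limits are denoted by $\Delta_x^l\Delta_y^kK$.
\end{defn}

\begin{rem}
This is the form in which smoothness is obtained in \cite{IRS}. The limits are
weak derivatives of $K$. Indeed, let $v\in\dom\Delta$, and suppose that $v$ and
$\Delta v$ are integrable and vanish near $y$. Then
$\int K(\cdot,y)\Delta v\,d\mu=\int\Delta_xK(\cdot,y)\,v\,d\mu$, since this holds
for the approximating functions. The same applies in the other variable and to
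higher powers. On a cell of a p.c.f.\ fractal the Laplacian is closed under
uniform convergence, so there the limits are the usual local Laplacians.
\end{rem}

We first estimate a single dyadic piece.

\begin{lem}\label{lem:piece}
Let $f$ be a $C^\infty$ function supported in $[\frac12,2]$, let $M\ge0$ be an
integer and let $0<t\le\tau$. Then, with a constant independent of $f$,
\[
|K_{f(t\,\cdot)}(x,y)|\lesssim\|f\|_{C^{M+2}}\;t^{-\beta}(1+r)^{-\theta M},
\qquad\text{where } r=\frac{R(x,y)^{d+1}}{t}.
\]
\end{lem}

\begin{proof}
The Chebyshev polynomials are defined by $T_n(\cos\varphi)=\cos n\varphi$, so
$|T_n|\le1$ on $[-1,1]$. Since $T_0=1$, $T_1=u$ and $T_{n+1}=2uT_n-T_{n-1}$, the
absolute values of the coefficients of $T_n$ sum to at most $3^n$. Let $W_{n,t}$
be the kernel \eqref{eq:KF} of $e^{t\Delta}T_n(e^{t\Delta})$. We claim that
\begin{equation}\label{eq:W}
|W_{n,t}(x,y)|\lesssim(n+1)^M\,t^{-\beta}(1+r)^{-\theta M}.
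\end{equation}

Define $N\ge0$ by $2N^{\gamma+1}=c_2r^\gamma$, so that $N$ is a constant multiple
of $r^\theta$. By \eqref{eq:CS} we always have $|W_{n,t}|\le c_1t^{-\beta}$, and
this gives \eqref{eq:W} when $n+1\ge N$. Now let $n+1<N$. The kernel $W_{n,t}$ is
the linear combination of $h_{jt}$, $1\le j\le n+1$, whose coefficients are those
of $T_n$. For these $j$,
\[
c_2(r/j)^\gamma\ge c_2(r/N)^\gamma=2N.
\]
As $2N>c_2$, this forces $j\le r$, so $jt\le\tau$ and \eqref{eq:heat} applies.
Hence
\[
|W_{n,t}(x,y)|\le 3^nc_1t^{-\beta}e^{-2N}\le c_1t^{-\beta}(3/e^2)^N.
\]
Since $3<e^2$, the last factor is $\lesssim(1+r)^{-\theta M}$, and the claim is
proved.

Put $g(u)=u^{-1}f(-\log u)$ for $u>0$ and $g(u)=0$ for $u\le0$. This is a
$C^\infty$ function supported in $[e^{-2},e^{-1/2}]$. Expand
$g(\cos\varphi)=\sum_{n\ge0}a_n\cos n\varphi$. Integrating by parts $M+2$ times
gives
\[
|a_n|\lesssim\|f\|_{C^{M+2}}(n+1)^{-M-2}.
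\]
Thus $e^{t\lambda}f(t\lambda)=g(e^{-t\lambda})=\sum a_nT_n(e^{-t\lambda})$
uniformly for $\lambda\ge0$, and \eqref{eq:CS} shows that
$K_{f(t\,\cdot)}=\sum a_nW_{n,t}$. The lemma follows from \eqref{eq:W} and the
convergence of $\sum(n+1)^{-2}$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{IRS}}]\label{thm:main}
If $p\in S^0$, then $p(-\Delta)$ has a kernel $K$ that is smooth off the diagonal,
and for all $l,k\ge0$
\begin{equation}\label{eq:main}
|\Delta_x^l\Delta_y^kK(x,y)|\lesssim R(x,y)^{-d-(l+k)(d+1)}.
\end{equation}
In particular $|K(x,y)|\lesssim R(x,y)^{-d}$. If the heat kernel is continuous,
then all the functions $\Delta_x^l\Delta_y^kK$ are continuous off the diagonal.
\end{thm}

\begin{proof}
Fix a $C^\infty$ function $\eta$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$
on $[2,\infty)$. Then $\delta(s)=\eta(s)-\eta(2s)$ is supported in $[\frac12,2]$.
For an integer $m\ge0$ and dyadic $t$, let $K^m_t$ be the kernel \eqref{eq:KF} for
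the function $\lambda^mp(\lambda)\eta(t\lambda)$. By \eqref{eq:deriv}, $K^0_t$ is
smooth and $\Delta_x^l\Delta_y^kK^0_t=(-1)^{l+k}K_t^{l+k}$. By \eqref{eq:CS},
\begin{equation}\label{eq:low}
|K^m_t(x,y)|\lesssim t^{-\beta-m},\qquad t\le\tau.
\end{equation}

The difference $K^m_t-K^m_{2t}$ is the kernel for $t^{-m}f_t(t\lambda)$, where
\[
f_t(s)=s^mp(s/t)\delta(s).
\]
Since $|\partial_s^j[p(s/t)]|\le C_js^{-j}$, each derivative of $f_t$ is bounded
uniformly in $t$. Let $x\ne y$ and put $t_*=R(x,y)^{d+1}\le\tau$. Lemma
\ref{lem:piece}, with $M$ chosen so that $\theta M\ge\beta+m+1$, gives
\begin{equation}\label{eq:high}
|K^m_t(x,y)-K^m_{2t}(x,y)|\lesssim
t^{-\beta-m}\Bigl(\frac t{t_*}\Bigr)^{\beta+m+1}
=\frac t{t_*}\,t_*^{-\beta-m},\qquad t\le\tau.
\end{equation}
These bounds form a geometric series. So, as $t\to0$ through dyadic values,
$K^m_t$ converges to a limit $K^m$, uniformly on each set $\{R\ge\varepsilon\}$.
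Therefore $K=K^0$ is smooth off the diagonal, with
$\Delta_x^l\Delta_y^kK=(-1)^{l+k}K^{l+k}$. The statement about continuity also
follows from the uniform convergence.

Let $t_0$ be the dyadic number in $(t_*/2,t_*]$. Using \eqref{eq:low} at $t_0$ and
\eqref{eq:high} at the dyadic $t<t_0$, we find
\[
|K^m(x,y)|\lesssim t_*^{-\beta-m}\Bigl(1+\sum_{t<t_0}\frac t{t_*}\Bigr)
\le2R(x,y)^{-d-m(d+1)},
\]
which is \eqref{eq:main}. Finally, the operators $p(-\Delta)\eta(-t\Delta)$ have
integral kernels $K^0_t$ and converge strongly to $p(-\Delta)$ as $t\to0$. Passing
to the limit gives \eqref{eq:kernel}.
\end{proof}

\begin{rem}
On a compact fractafold, \eqref{eq:heat} is usually stated for $t\le1$. It then
holds for any finite $\tau$ with a larger $c_1$, since \eqref{eq:CS} with $t=1$
bounds $h_s$ uniformly for $s\ge1$. Theorem \ref{thm:main} therefore applies
directly, and there is no need to remove the constant eigenfunction from the heat
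kernel.
\end{rem}

\section{Operators on product spaces}\label{sec:products}

For $1\le i\le J$, let $(X_i,R_i,\mu_i,\Delta_i)$ be as in Section
\ref{sec:background}, with $\tau=\infty$ and with exponents $d_i$, $\gamma_i$,
$\beta_i$, $\theta_i$. On $X_1\times\dots\times X_J$ we read Definition
\ref{def:kernel} with $\min_iR_i(x_i,y_i)$ in place of $R(x,y)$. Kernels are thus
defined on the set $\Omega$ where $x_i\ne y_i$ for every $i$. This is the set on
which the bounds of \cite[Theorem 5.4]{IRS} are finite. It cannot be enlarged in
general: for a product of imaginary powers on $\mathbb R\times\mathbb R$ one has
$|K(x,y)|=c|x_1-y_1|^{-1}|x_2-y_2|^{-1}$.

\begin{thm}
Let $p\in C^\infty((0,\infty)^J)$ satisfy
$|\lambda^\alpha\partial^\alpha p(\lambda)|\le C_\alpha$ for every multi-index
$\alpha$, and put $p=0$ where some $\lambda_i=0$. Then
$p(-\Delta_1,\dots,-\Delta_J)$ has a kernel $K$ that is smooth on $\Omega$, and
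\[
\Bigl|\Bigl(\prod_i\Delta_{x_i}^{l_i}\Delta_{y_i}^{k_i}\Bigr)K(x,y)\Bigr|
\lesssim\prod_iR_i(x_i,y_i)^{-d_i-(l_i+k_i)(d_i+1)}.
\]
\end{thm}

\begin{proof}
Formulas \eqref{eq:KF}--\eqref{eq:deriv} carry over to the product, with the
tensor product of the functions $h^{x_i}_{t_i/2}$ in place of $h^x_{t/2}$. Write
$p=\sum_tp_t$, where $t$ runs over $J$-tuples of dyadic numbers and
$p_t(\lambda)=p(\lambda)\prod_i\delta(t_i\lambda_i)$. Let $m_i=l_i+k_i$. In
multi-index notation,
$\lambda^mp_t(\lambda)=t^{-m}f_t(t_1\lambda_1,\dots,t_J\lambda_J)$, where $f_t$ is
supported in $[\frac12,2]^J$ and each of its derivatives is bounded uniformly in
$t$. The cosine expansion from Lemma \ref{lem:piece}, taken in all $J$ variables,
gives for every $M$
\[
K_{\lambda^mp_t}(x,y)=t^{-m}\sum_{n}a_{n}\prod_iW_{n_i,t_i}(x_i,y_i),
\qquad|a_n|\lesssim\prod_i(n_i+1)^{-M-2}.
\]
Put $b_i=\beta_i+m_i$ and $s_i=R_i(x_i,y_i)^{d_i+1}$, and choose $M$ so that
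$\theta_iM\ge b_i+1$ for all $i$. By \eqref{eq:W},
\[
|K_{\lambda^mp_t}(x,y)|\lesssim
\prod_i\min\bigl(t_i^{-b_i},\,t_is_i^{-b_i-1}\bigr).
\]
The sum over $t$ is $\lesssim\prod_is_i^{-b_i}$, which is the required bound, and
it converges uniformly where $\min_iR_i\ge\varepsilon$. The partial sums of
$\sum p_t$ converge to $p$ pointwise and boundedly, so the corresponding operators
converge strongly. Hence $K=\sum_tK_{p_t}$ satisfies \eqref{eq:kernel}.
\end{proof}

\section{Symbols of type $\rho$}\label{sec:rho}

We return to a single space. The exponent $\theta$ in Lemma \ref{lem:piece} gives
the same range of $\rho$ as the complex-time argument in
\cite[Theorem 7.3]{IRS}.

\begin{thm}
Let $\frac1{\gamma+1}<\rho\le1$, and let $p\in C^\infty((0,\infty))$ satisfy
$|\lambda^{\rho j}p^{(j)}(\lambda)|\le C_j$ for all $j\ge0$. Then $p(-\Delta)$ has
a kernel that is smooth off the diagonal.
\end{thm}

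\begin{proof}
Keep the notation of the proof of Theorem \ref{thm:main}. For $t\le\min(1,\tau)$
we now have $\|f_t\|_{C^{M+2}}\lesssim t^{-(1-\rho)(M+2)}$. On
$\{R\ge\varepsilon\}$, Lemma \ref{lem:piece} therefore gives
\[
|K^m_t-K^m_{2t}|\lesssim
\varepsilon^{-(d+1)\theta M}\,t^{\theta M-(1-\rho)(M+2)-\beta-m}.
\]
The hypothesis on $\rho$ says that $\theta>1-\rho$, so the exponent of $t$ is
positive for large $M$. Thus each $K^m_t$ converges uniformly on
$\{R\ge\varepsilon\}$ as $t\to0$, and \eqref{eq:kernel} follows as before.
\end{proof}

\end{document}
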